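\documentclass[a4paper]{amsart}
\usepackage[a4paper,width=16cm,top=3cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\Sol}{\mathcal{S}}
\newcommand{\Nf}{\mathcal{N}}
\newcommand{\Cn}{\mathcal{C}}
\newcommand{\ol}{\overline}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inte}{int}

\begin{document}
\title[One-dimensional symmetry for a fractional system]{On the one-dimensional symmetry of entire solutions to a fractional phase separation system}
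\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $N\ge2$ and $s\in(0,1)$ we find $\sigma>0$ such that each positive solution of $(-\Delta)^su=-uv^2$, $(-\Delta)^sv=-u^2v$ in $\R^N$ growing at most like $|x|^{s+\sigma}$ depends on one variable, and is unique up to rigid motions and scaling. No monotonicity, stability or minimality is assumed. The proof rests on an Almgren monotonicity formula for the extended problem, a blow-down analysis and a sliding argument.
\end{abstract}

\maketitle

\section{Introduction}
We study the entire solutions of the system
\begin{equation}\label{eq_main}
(-\Delta)^su=-uv^2,\qquad (-\Delta)^sv=-u^2v,\qquad u,v>0\quad\text{in }\R^N,
\end{equation}
with $N\ge2$ and $s\in(0,1)$. It describes the transition layer between two strongly repelling densities with fractional diffusion, and it arises from the Gross--Pitaevskii systems of \cite{TVZ1,TVZ2} by zooming in on the interface. No solution grows more slowly than $|x|^s$. The question we address is whether the solutions with this minimal growth depend on a single variable.

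For $s=1$ this problem of De Giorgi type goes back to Berestycki, Lin, Wei and Zhao \cite{BLWZ} and to Berestycki, Terracini, Wang and Wei \cite{BTWW}. These papers establish existence and uniqueness of the one-dimensional profile, and the symmetry of planar monotone or stable solutions with linear growth. Farina and Soave \cite{FS} treated solutions with algebraic growth and uniform limits in one direction. K. Wang proved that linear growth alone forces one-dimensional symmetry in every dimension, first for minimizers \cite{W1} and then in general \cite{W2}. His proof uses the fact that $u-v$ becomes harmonic in the segregation limit.

This fact has no counterpart for $s<1$, where much less is known. Wang and Wei \cite{WW} carried out a blow-down analysis for \eqref{eq_main} and proved uniqueness on the real line for $s>1/4$. Dipierro and Pinamonti \cite{DP} obtained symmetry results for monotone or stable solutions of fractional systems in the plane. Terracini and Vita \cite{TV} showed that the growth rate never exceeds $2s$, and constructed solutions which are not one-dimensional, with growth rates arbitrarily close to $2s$. For the segregated limit problem we refer to \cite{DT,TZ}. As far as we know, the fractional version of Wang's theorem has remained open for every $N\ge2$ and $s\in(0,1)$.

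We prove it in this whole range, under the weaker assumption that the growth rate is at most $s+\sigma$ for some $\sigma=\sigma(N,s)>0$, see Theorem \ref{th_sym}. We also prove uniqueness of the profile for every $s\in(0,1)$ in Theorem \ref{th_uniq}, and a half-space theorem in the spirit of \cite{FS} in Corollary \ref{cor_half}.

We follow the scheme by which Siclari \cite{S}, after Fall and Felli \cite{FF}, classifies asymptotic profiles at the singular point of a Hardy-type operator. The problem is localized by an extension, a Pohozaev identity gives an Almgren monotonicity formula, and the rescalings normalized by the height function converge to homogeneous profiles. For \eqref{eq_main} the monotonicity formula itself is known \cite{TVZ1,WW}. We run the scheme at large scales around all points of the interface, and find that the solution is close to a flat profile at each of them.

The normal to this profile might still rotate from one scale to the next. We exclude this with a nonlocal version of Caffarelli's sup-convolutions of variable radius \cite{C}. Their use here rests on one observation: if a change of variables is conformal at a point, then at that point it commutes with $(-\Delta)^s$ up to a factor and an error controlled by a $C^s$ norm. No linearization and no knowledge of the one-dimensional profile are needed. The sliding method \cite{BN,BHM} then completes the proof.

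Section \ref{sec_main} contains the statements and Section \ref{sec_prel} some a priori estimates. The Pohozaev identity and the monotonicity formula are derived in Sections \ref{sec_poh} and \ref{sec_mon}, and the blow-down limits are studied in Section \ref{sec_blow}. In Section \ref{sec_transl} we show that solutions are ordered under large translations. Sections \ref{sec_sym} and \ref{sec_profile} prove the main results, and Appendix \ref{sec_app} proves a pointwise bound used in Section \ref{sec_prel}.

\section{Functional Setting and Main Results}\label{sec_main}
We write $L=(-\Delta)^s$ for the operator with symbol $|\xi|^{2s}$, that is
\[
Lf(x)=c_{N,s}\,\mathrm{P.V.}\!\int_{\R^N}\frac{f(x)-f(x')}{|x-x'|^{N+2s}}\,dx'.
\]
For $\beta>0$ and $\gamma\in[0,2s)$, let $\Sol_\beta(\gamma)$ be the set of pairs $w=(u,v)$ of smooth positive functions such that
\begin{equation}\label{eq_beta}
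Lu=-\beta uv^2,\qquad Lv=-\beta u^2v\quad\text{in }\R^N,\qquad \sup_{\R^N}\frac{u+v}{(1+|x|)^\gamma}<\infty .
\end{equation}
The class $\Sol_1(\gamma)$ is invariant under rigid motions and under the scaling $w\mapsto\la^sw(\la\,\cdot)$. The interface of $w$ is $\Sigma(w):=\{u=v\}$. We use the order
\[
w(x)\preceq w(x')\quad\Longleftrightarrow\quad u(x)\le u(x')\ \text{ and }\ v(x)\ge v(x').
\]

Let $z=(x,y)\in\R^{N+1}_+:=\R^N\times(0,\infty)$. Balls of $\R^N$ are denoted by $B_r(x)$, while $B_r^+(x)$ and $S_r^+(x)$ are the half-ball and the half-sphere of $\R^{N+1}_+$ centered at $(x,0)$. Capital letters denote Caffarelli--Silvestre extensions: $W=(U,V)$ and $U(\cdot,y)=P_y*u$, where $P_y$ is the probability density proportional to $y^{2s}(|x|^2+y^2)^{-(N+2s)/2}$. By \cite{CS,CaSi}, the functions $U$, $\nabla_xU$ and $y^{1-2s}\partial_yU$ are continuous up to $\{y=0\}$, and for a constant $\kappa_s>0$
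\begin{equation}\label{eq_ext}
\dive(y^{1-2s}\nabla U)=0\ \text{ in }\R^{N+1}_+,\qquad \lim_{y\to0^+}y^{1-2s}\partial_yU=-\kappa_sLu=\kappa_s\beta uv^2 .
\end{equation}
The same holds for $V$, with $u$ and $v$ exchanged.

\begin{theorem}\label{th_sym}
Let $N\ge2$ and $s\in(0,1)$. There exists $\sigma=\sigma(N,s)\in(0,s)$ such that every $(u,v)\in\Sol_1(s+\sigma)$ belongs to $\Sol_1(s)$ and has the form
\[
u(x)=u_0(x\cdot\nu),\qquad v(x)=v_0(x\cdot\nu),
\]
where $\nu$ is a unit vector, $u_0$ is non-decreasing and $v_0$ is non-increasing.
\end{theorem}

\begin{theorem}\label{th_uniq}
For every profile $(u_0,v_0)$ as in Theorem \ref{th_sym} there is $A>0$ such that
\begin{equation}\label{eq_asym}
u_0(t)\sim v_0(-t)\sim At^s,\qquad u_0(-t)\sim v_0(t)\sim\frac{\Gamma(1+s)}{\Gamma(1-s)}\,\frac{t^{-3s}}{A}\qquad\text{as }t\to+\infty .
\end{equation}
Two profiles with the same $A$ are translates of each other. In particular $v_0(t)=u_0(t_0-t)$ for some $t_0\in\R$, and any two elements of $\Sol_1(s+\sigma)$ differ by a rigid motion and a scaling.
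\end{theorem}

\begin{corollary}\label{cor_half}
Let $w=(u,v)\in\Sol_1(\gamma)$ for some $\gamma<2s$. If $u\ge v$ in some half-space, or if $w$ depends on one variable, then $w\in\Sol_1(s)$, so that Theorems \ref{th_sym} and \ref{th_uniq} apply to $w$.
\end{corollary}

\begin{remark}
By the examples of \cite{TV}, Theorem \ref{th_sym} fails for $\sigma$ close to $s$. Our $\sigma$ comes from a compactness argument and is not explicit. The results above are rigidity statements; for the construction of entire solutions see \cite{TV}.
\end{remark}

\section{Preliminaries}\label{sec_prel}
Fix $\bar\gamma\in(s,2s)$. The choice $\bar\gamma=3s/2$ is enough except in the proof of Corollary \ref{cor_half}. Let
\[
m:=\frac{\bar\gamma+2s}{2},\qquad \norm{f}_*:=\sup_{\R^N}\frac{|f|}{(1+|x|)^m}.
\]
Unless otherwise stated, $c$ and $C$ are positive constants depending only on $N,s,\bar\gamma$.

We recall three classical facts, see \cite{G,Sil,RS,FR}. First, if $f$ is smooth, $\norm f_*<\infty$ and $\alpha\ge0$, then
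\begin{equation}\label{eq_interior}
\norm{f}_{C^{\alpha+s}(B_{1/2})}\le C_\alpha\Big(\norm{Lf}_{C^\alpha(B_1)}+\int_{\R^N}\frac{|f|}{(1+|x|)^{N+2s}}\,dx\Big).
\end{equation}
This follows by writing $f$ as the Riesz potential of a cut-off of $Lf$ plus a function which is $s$-harmonic in $B_{3/4}$. Second, $L(1-|x|^2)_+^s$ is a positive constant in $B_1$. Third, for $p\in(0,2s)$, $t=x_N>0$ and $a_p:=\Gamma(1+p)\Gamma(2s-p)/\pi$,
\begin{equation}\label{eq_powers}
L(t_+^p)=a_p\sin(\pi(s-p))\,t^{p-2s},\qquad L(t_-^p)=-a_p\sin(\pi s)\,t^{p-2s}.
\end{equation}

H\"older bounds independent of $\beta$ are known for exponents below $s$ if $s\le1/2$, and below $2s-1$ if $s>1/2$, see \cite{TVZ1,TVZ2,TZ}. They do not suffice here, so we derive the estimates we need. The first one is proved in Appendix \ref{sec_app}.

\begin{proposition}\label{prop_product}
If $w\in\Sol_\beta(\bar\gamma)$ and $R>0$, then $\beta(u^3v+uv^3)\le C_R\norm u_*\norm v_*$ in $B_R$.
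\end{proposition}

This bound reduces each equation to a one-phase singular perturbation problem, which we treat in the spirit of \cite{BCN}.

\begin{lemma}\label{lem_barrier}
Let $w\in\Sol_\beta(\bar\gamma)$ satisfy $\beta(u^3v+uv^3)\le Q$ in $B_{r_0}(x_0)$, and let $\e:=(Q/\beta)^{1/4}$. Then
\begin{equation}\label{eq_onephase}
0\le-Lu\le\frac{4Q\e}{(u+\e)^2}\quad\text{in }B_{r_0}(x_0).
\end{equation}
Moreover there are $c_1,C_1>0$, depending only on $N$ and $s$, such that if $U(x_0,r)\ge C_1\sqrt Q\,r^s$ for all $r\in(0,r_0]$, then $u+\e\ge c_1U(x_0,r_0)$ in $B_{r_0/2}(x_0)$.
\end{lemma}
\begin{proof}
The bounds $v\le Q/(\beta u^3)$ and $v^3\le Q/(\beta u)$ give $\beta uv^2\le Q\e^{-1}\min\{(u/\e)^{-5},(u/\e)^{1/3}\}$, which implies \eqref{eq_onephase}.

Let $\delta\in(0,1/2]$ and $\phi_r(x):=\delta\,U(x_0,r)(1-|x-x_0|^2/r^2)_+^s$. It is enough to prove that $u+\e>\phi_r$ in $\ol B_r(x_0)$ for all $r\le r_0$. This is true for small $r$. At the first $r$ for which it fails, the function $f:=u+\e\mathbf 1_{B_r(x_0)}-\phi_r$ is non-negative in $\R^N$ and vanishes at some $\bar x\in B_r(x_0)$. Set $T:=U(x_0,r)$ and $\rho:=r-|\bar x-x_0|$. Since $|\bar x-x|^{-N-2s}\ge cr^{-2s}P_r(x-x_0)$ for all $x$,
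\[
Lf(\bar x)\le-cr^{-2s}(P_r*f)(x_0)\le-\tfrac c2\,r^{-2s}T .
\]
On the other hand $u(\bar x)+\e=\phi_r(\bar x)\ge\delta C_1\sqrt Q\rho^s$ and $L\mathbf 1_{B_r(x_0)}(\bar x)\ge c\rho^{-2s}$. Hence by \eqref{eq_onephase}
\[
Lf(\bar x)\ge\big(c-4(\delta C_1)^{-2}\big)\e\rho^{-2s}-C\delta r^{-2s}T .
\]
The two inequalities are incompatible if we choose first $\delta$ small and then $C_1$ large.
\end{proof}

\begin{proposition}\label{prop_holder}
If $w\in\Sol_\beta(\bar\gamma)$ and $\norm u_*,\norm v_*\le K$, then $[w]_{C^s(B_R)}\le C(N,s,\bar\gamma,K,R)$ for every $R>0$.
\end{proposition}
\begin{proof}
In this proof constants may depend on $K$ and $R$. Let $Q:=C_{R+1}K^2$ be given by Proposition \ref{prop_product}, and fix a constant $\Lambda\ge C_1\sqrt Q$ with $U(\cdot,1)\le\Lambda$ in $B_R$. For $x\in B_R$ let $r_x\in(0,1]$ be the least $r$ with $U(x,r)=\Lambda r^s$. By Lemma \ref{lem_barrier}, $|Lu|\le4Q/(u+\e)\le Cr_x^{-s}$ in $B_{r_x/2}(x)$. The rescaled estimate \eqref{eq_interior}, whose integral term is comparable to $U(x,r_x)$, gives
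\[
u(x)\le Cr_x^s,\qquad [u]_{C^s(B_{r_x/4}(x))}\le C .
\]
For $x,x'\in B_R$ we use the second bound if $4|x-x'|<\max\{r_x,r_{x'}\}$, and the first one otherwise. In both cases $|u(x)-u(x')|\le C|x-x'|^s$. The proof for $v$ is the same.
\end{proof}

\section{A Pohozaev-type Identity}\label{sec_poh}
\begin{proposition}\label{prop_poh}
Let $w\in\Sol_\beta(\bar\gamma)$, and let $X=(X',X_{N+1})$ be a smooth compactly supported vector field on $\R^{N+1}$ with $X_{N+1}=0$ on $\{y=0\}$. Then
\begin{multline}\label{eq_stat}
\int_{\R^{N+1}_+}y^{1-2s}\Big[|\nabla W|^2\Big(\dive X+(1-2s)\frac{X_{N+1}}y\Big)-2\sum_{i,j}\partial_iX_j\,\partial_iW\cdot\partial_jW\Big]dz\\
=-\kappa_s\beta\int_{\R^N}u^2v^2\,\dive_xX'\,dx .
\end{multline}
In particular, for balls with any center in $\R^N$,
\begin{multline}\label{eq_poh}
(N-2s)\int_{B_r^+}y^{1-2s}|\nabla W|^2dz-r\int_{S_r^+}y^{1-2s}\big(|\nabla W|^2-2|\partial_rW|^2\big)dS\\
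=\kappa_s\beta\Big(r\int_{\partial B_r}u^2v^2\,dS-N\int_{B_r}u^2v^2\,dx\Big).
\end{multline}
\end{proposition}
\begin{proof}
By \eqref{eq_ext}, the integrand on the left of \eqref{eq_stat} is the divergence of $y^{1-2s}(|\nabla U|^2X-2(X\cdot\nabla U)\nabla U)$ plus the same expression for $V$. We integrate over $\{y>\delta\}$. Since $X_{N+1}=O(y)$ and $\partial_yW=O(y^{2s-1})$, the boundary terms containing $X_{N+1}$ are $O(\delta^{2s}+\delta^{2-2s})$. The others tend to
\[
2\kappa_s\beta\int_{\R^N} X'\cdot(uv^2\nabla u+u^2v\nabla v)\,dx=\kappa_s\beta\int_{\R^N} X'\cdot\nabla(u^2v^2)\,dx,
\]
which proves \eqref{eq_stat}. To get \eqref{eq_poh}, take $X=\eta(|z|)z$ and let $\eta\to\mathbf 1_{[0,r]}$.
\end{proof}

\section{The Monotonicity Formula}\label{sec_mon}
For $w\in\Sol_\beta(\bar\gamma)$, $x\in\R^N$ and $r>0$ we define
\begin{gather*}
H(x,r):=\frac1{r^{N+1-2s}}\int_{S_r^+(x)}y^{1-2s}|W|^2dS,\qquad I(x,r):=\frac{\kappa_s\beta}{r^{N-2s}}\int_{B_r(x)}u^2v^2,\\
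D(x,r):=\frac1{r^{N-2s}}\int_{B_r^+(x)}y^{1-2s}|\nabla W|^2dz+I(x,r),\qquad \Nf(x,r):=\frac{D(x,r)}{H(x,r)}.
\end{gather*}
Primes denote derivatives in $r$. The results of this section are essentially in \cite{TVZ1,WW}.

\begin{proposition}\label{prop_mono}
Let $\mu:=(D+I)/(rH)$. Then $H'=2\mu H$ and
\begin{equation}\label{eq_mono}
\Nf'\ge\frac{2r^{2s-N}}{H}\int_{S_r^+(x)}y^{1-2s}|\partial_rW-\mu W|^2dS+\frac{2sI}{rH}\ge0 .
\end{equation}
\end{proposition}
\begin{proof}
Testing \eqref{eq_ext} with $W$ gives $D+I=r^{2s-N}\int_{S_r^+}y^{1-2s}W\cdot\partial_rW\,dS=rH'/2$. By \eqref{eq_poh},
\[
D'=2r^{2s-N}\int_{S_r^+}y^{1-2s}|\partial_rW|^2dS+\frac{2sI}r
=2r^{2s-N}\int_{S_r^+}y^{1-2s}|\partial_rW-\mu W|^2dS+2r\mu^2H+\frac{2sI}r .
\]
Since $DH'/H=2\mu D\le2r\mu^2H$, we obtain \eqref{eq_mono}.
\end{proof}

\begin{proposition}\label{prop_growth}
The limit $d(w):=\lim_{r\to\infty}\Nf(x,r)$ does not depend on $x$, and it is the least $\gamma$ such that $w\in\Sol_\beta(\gamma)$. Furthermore, for $0<r\le R$,
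\begin{equation}\label{eq_doubling}
H(x,R)\le e^2(R/r)^{2d(w)}H(x,r),\qquad \sup_{B_r^+(x)}|W|^2\le CH(x,2r).
\end{equation}
\end{proposition}
\begin{proof}
Call $d_x$ the limit at $x$. By Proposition \ref{prop_mono},
\[
2\Nf/r\le(\log H)'\le2\Nf/r+\Nf'/s .
\]
If $w\in\Sol_\beta(\gamma)$ then $H=O(r^{2\gamma})$ as $r\to\infty$, so $d_x\le\gamma<2s$. An integration gives the first bound in \eqref{eq_doubling}, with $d_x$ in place of $d(w)$. The even reflections of $U$ and $V$ are subsolutions for $\dive(|y|^{1-2s}\nabla\,\cdot)$, so their suprema on a ball are controlled by their weighted $L^2$ averages on the double ball \cite{FKS}. Since $H$ is non-decreasing, the second bound follows. The two bounds give $w\in\Sol_\beta(d_x)$, and hence $d_{x'}\le d_x$ for all $x,x'$.
\end{proof}

We call $w\in\Sol_\beta(\bar\gamma)$ \emph{normalized} if $H(0,1)=1$. By \eqref{eq_doubling} and Proposition \ref{prop_holder}, normalized solutions satisfy, uniformly in $\beta$,
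\begin{equation}\label{eq_normalized}
|W(z)|\le C(1+|z|)^{\bar\gamma},\qquad [w]_{C^s(B_R)}\le C_R .
\end{equation}
If $w\in\Sol_\beta(\gamma)$, the rescaled pair $w_{x,r}$ below is a normalized element of $\Sol_{b(x,r)}(\gamma)$:
\[
w_{x,r}:=\frac{w(x+r\,\cdot)}{\sqrt{H(x,r)}},\qquad b(x,r):=\beta r^{2s}H(x,r).
\]
Note that $b(x,r)$ increases with $r$.

\section{The Blow-Down Analysis}\label{sec_blow}
\begin{proposition}\label{prop_compact}
Let $w_n\in\Sol_{\beta_n}(\bar\gamma)$ be normalized, with $\beta_n\to\infty$. Along a subsequence $w_n$ converges in $\norm\cdot_*$ to a non-trivial pair $w_\infty\in C^s_{\rm loc}(\R^N)$ with $u_\infty v_\infty\equiv0$. Define $H_\infty$ and $\Nf_\infty$ from $W_\infty$, with $I=0$. Then the following hold.
\begin{itemize}
\item[(i)] $W_n\to W_\infty$ uniformly and in $H^1(B_R^+,y^{1-2s})$ on every $B_R^+$, and $\beta_nu_n^2v_n^2\to0$ in $L^1_{\rm loc}$.
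\item[(ii)] $\Nf_n\to\Nf_\infty$ pointwise and $(\log H_\infty)'=2\Nf_\infty/r$. If $\Nf_\infty(x,\cdot)\equiv d$, then $W_\infty$ is homogeneous of degree $d$ about $(x,0)$.
\item[(iii)] In $\{u_\infty>0\}$ we have $Lu_\infty=0$, and $w_n\to w_\infty$, $\beta_nv_n\to\hat v:=-Lv_\infty/u_\infty^2$ in $C^\infty_{\rm loc}$. The same holds with $u$ and $v$ exchanged.
\item[(iv)] The set $Z:=\{w_\infty=0\}$ has empty interior, and $\Nf_\infty(x,\cdot)\ge s$ for $x\in Z$. If $Z\ne\emptyset$, then $u_\infty\not\equiv0$ and $v_\infty\not\equiv0$.
\end{itemize}
\end{proposition}
\begin{proof}
The convergence follows from \eqref{eq_normalized}, because $m>\bar\gamma$. It implies that $W_n\to W_\infty$ locally uniformly. Thus $H_\infty(0,1)=1$, so $w_\infty\not\equiv0$ and $H_\infty>0$ everywhere. Proposition \ref{prop_product} gives $u_\infty v_\infty\equiv0$.

(i) Testing \eqref{eq_beta} with a cut-off function shows that $\beta_nu_nv_n(u_n+v_n)$ is bounded in $L^1_{\rm loc}$. Since $\min\{u_n,v_n\}\to0$ locally uniformly, $\beta_nu_n^2v_n^2\to0$ in $L^1_{\rm loc}$. Let $F=U_n-U_k$ and let $\eta$ be a cut-off function. Testing the equation for $F$ with $\eta^2F$ bounds $\int y^{1-2s}|\nabla(\eta F)|^2$ by $C_\eta(\norm F_\infty^2+\norm F_\infty)$, with norms taken on the support of $\eta$. Hence $U_n$, and likewise $V_n$, converges strongly.

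(ii) This follows from (i) by passing to the limit in the integrated forms of $H'=2\mu H$ and \eqref{eq_mono}.

(iii) Let $B$ be a ball and $q\ge q_0>0$. If $F$ is smooth and bounded, and $|LF+\beta qF|\le G$ in $B$, then
\begin{equation}\label{eq_absorb}
\beta|F|\le C_{B,q_0}(G+\norm F_{L^\infty(\R^N)})\quad\text{in }\tfrac12B .
\end{equation}
Indeed, we can compare $\pm F$ with $\norm F_\infty\psi+C_{B,q_0}(G+\norm F_\infty)/\beta$, where $\psi\ge0$ is smooth, vanishes in $\frac12B$ and equals $1$ outside $B$.

Let $\Omega=\{u_\infty>0\}$ and suppose that $w_n$ is bounded in $C^\alpha_{\rm loc}(\Omega)$, as it is for $\alpha=s$. Let $\zeta\in C_c^\infty(\Omega)$ equal $1$ near $\ol B$. Then $F=\zeta v_n$ solves $LF+\beta_nu_n^2F=-L((1-\zeta)v_n)$ in $B$, and the right hand side is bounded in every $C^k(B)$. We apply \eqref{eq_absorb} in turn to $F$, to its derivatives and to its H\"older difference quotients, up to order $\alpha$. At each step the terms in which a derivative or a difference falls on $u_n^2$ are bounded by the previous steps. So $\beta_nv_n$ is bounded in $C^\alpha_{\rm loc}(\Omega)$, and so is $Lw_n$ by \eqref{eq_beta}. By \eqref{eq_interior}, $w_n$ is bounded in $C^{\alpha+s}_{\rm loc}(\Omega)$. Iterating, $w_n$ and $Lw_n$ converge in $C^\infty_{\rm loc}(\Omega)$, and (iii) follows from \eqref{eq_beta}.

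(iv) If $x\in Z$ then $|w_\infty|\le C_x(|\cdot-x|^s+|\cdot-x|^m)$, and so $H_\infty(x,r)=O(r^{2s})$ as $r\to0$. By (ii) and monotonicity, $\Nf_\infty(x,\cdot)\ge s$. At an interior point of $Z$ we would have $|w_\infty|\le C_x|\cdot-x|^m$, and hence $\Nf_\infty\ge m>\bar\gamma$, which is impossible.

Finally suppose that $v_\infty\equiv0$. Pick $x_0$ with $u_\infty(x_0)>0$ and any $r_0>0$. Since $\norm{v_n}_*\to0$, Proposition \ref{prop_product} lets us use Lemma \ref{lem_barrier} with $Q_n\to0$ and $\e_n\to0$, while $U_n(x_0,\cdot)$ stays bounded away from zero on $[0,r_0]$. Thus $u_\infty>0$ in $B_{r_0/2}(x_0)$. As $r_0$ is arbitrary, $Z=\emptyset$. The case $u_\infty\equiv0$ is the same.
\end{proof}

\begin{corollary}\label{cor_blowdown}
Let $w\in\Sol_1(\bar\gamma)$. Then
\begin{equation}\label{eq_lower}
\sup_{B_R}u^3v\le CR^{-2s}H(0,R)\quad\text{for all }R>0,
\end{equation}
and so $d(w)\ge s$. Along some sequence $R_n\to\infty$, the pairs $w_{0,R_n}$ converge as in Proposition \ref{prop_compact} to a homogeneous pair of degree $d(w)$ with both components non-trivial. In particular $\Sigma(w)\ne\emptyset$.
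\end{corollary}
\begin{proof}
Inequality \eqref{eq_lower} is Proposition \ref{prop_product} for $w_{0,R}$. It gives $b(0,R)\to\infty$. Any limit has $\Nf_\infty(0,\cdot)\equiv d(w)>0$, so it is homogeneous and vanishes at $0$. Now use (iv).
\end{proof}

For a unit vector $\nu$ let $w^\nu(x):=A_0\big((x\cdot\nu)_+^s,(x\cdot\nu)_-^s\big)$, where $A_0=A_0(N,s)>0$ is chosen so that $H(0,1)=1$.

\begin{proposition}\label{prop_flat}
In Proposition \ref{prop_compact}, assume also that $0\in\Sigma(w_n)$ and $\limsup_nd(w_n)\le s$. Then $w_\infty=w^\nu$ for some $\nu$.
\end{proposition}
\begin{proof}
We have $0\in Z$ and $\Nf_\infty\le s$. We first argue as in \cite{TVZ2}. By (ii) and (iv), $W_\infty$ is homogeneous of degree $s$ about each $x\in Z$. Subtracting the Euler identities at $0$ and at $x$ shows that $W_\infty$ is invariant in the direction $x$. Hence $Z$ is a linear subspace along which $w_\infty$ is invariant. Its complement is the disjoint union of the non-empty open sets $\{u_\infty>0\}$ and $\{v_\infty>0\}$, so $Z$ is a hyperplane. After a rotation, $w_\infty=(A(x_N)_+^s,A'(x_N)_-^s)$ with $A,A'>0$.

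The extension of $(x_N)_+^s$ is $Y=2^{-s}(\varrho+x_N)^s$, where $\varrho=|(x_N,y)|$. It satisfies $\partial_NY=\partial_\varrho Y=sY/\varrho$ and $|\nabla Y|^2=2s^2Y^2/(\varrho(\varrho+x_N))$. By (i), \eqref{eq_stat} holds for $W_\infty$ with zero right hand side. Take $X=\eta_1(x_1,\dots,x_{N-1})\eta_2(\varrho)e_N$, where $\eta_1,\eta_2$ are cut-off functions and $\eta_2'\le0$. We obtain
\[
(A^2-A'^2)\int_{\R^{N+1}_+}y^{1-2s}\eta_1\eta_2'\,|\nabla Y|^2dz=0 .
\]
Therefore $A=A'=A_0$.
\end{proof}

The next lemma transfers the monotonicity of $w^\nu$ to $w_n$, including the component which tends to zero.

\begin{lemma}\label{lem_order}
Let $w_n\to w^\nu$ as in Proposition \ref{prop_flat}. Let $x_n\to x$, $h_n\to h$ and $h_n/|h_n|\to e$, with $e\cdot\nu>0$. If $h\ne0$ or $x\cdot\nu\ne0$, then $w_n(x_n)\preceq w_n(x_n+h_n)$ for large $n$.
\end{lemma}
\begin{proof}
By symmetry it is enough to show that $v_n(x_n+h_n)\le v_n(x_n)$. By \eqref{eq_powers}, $\hat v$ is a positive multiple of $(x\cdot\nu)^{-3s}$. If $x\cdot\nu<0$ we use the convergence $v_n\to v_\infty$, and if $x\cdot\nu>0$ we use $\beta_nv_n\to\hat v$. In both cases the limit decreases strictly from $x$ to $x+h$ when $h\ne0$. When $h=0$ we use that the convergence is $C^1$ near $x$ and that the limit has negative derivative along $e$.

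Let now $x\cdot\nu=0$ and $h\neq0$. Then $\beta_nv_n(x_n+h_n)$ is bounded, so it suffices to prove that $\beta_nv_n(x_n)\to\infty$. Suppose that $\beta_nv_n(x_n)\le K$ along a subsequence. Fix $\rho>0$ and $\phi\in C_c^\infty(B_\rho)$ with $0\le\phi\le\phi(0)=1$. Let $a_n\le K/\beta_n$ be the largest number such that $f_n:=v_n-a_n\phi(\cdot-x_n)\ge0$. Then $f_n$ vanishes at a point of $B_\rho(x_n)$, and at that point
\[
-CK\rho^{2s}-o(1)\le Lf_n\le-c\rho^{-N-2s}\int_{B_\rho(x_n)}f_n\le-c\rho^{-s}+o(1).
\]
This is false for small $\rho$.
\end{proof}

\section{Monotonicity along Large Translations}\label{sec_transl}
\begin{lemma}\label{lem_conformal}
Let $f$ be smooth with $\norm f_*+[f]_{C^s(B_8)}\le K$. Let $\Phi(x)=x+h+\xi(x)$, where $|h|\le1$, $\xi\in C_c^\infty(B_5;\R^N)$ and $\norm\xi_{C^2}\le t$, with $t$ small depending on $N$. Suppose that $D\Phi(x_0)=\la\mathcal O$ for some $x_0\in\ol B_3$, $\la>0$ and $\mathcal O\in SO(N)$. Then
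\[
\big|L(f\circ\Phi)(x_0)-\la^{2s}(Lf)(\Phi(x_0))\big|\le CKt .
\]
\end{lemma}
\begin{proof}
The map $\Phi$ is a diffeomorphism. With $r=|x-x_0|$, both $|\Phi(x)-\Phi(x_0)|/(\la r)$ and $\la^{-N}\det D\Phi(x)$ equal $1+O(t\min\{r,1\})$. We substitute $x'=\Phi(x)$ in the integral defining $(Lf)(\Phi(x_0))$. The principal value is not affected: $\Phi^{-1}(B_{\la\delta}(\Phi(x_0)))$ and $B_\delta(x_0)$ differ by a set of measure $O(\delta^{N+1})$, on which the integrand is $O(\delta^{1-N-2s})$. So the difference to be estimated is at most
\[
CKt\int_0^\infty\min\{r,1\}\,(r^s+r^m)\,r^{-1-2s}\,dr,
\]
and the integral is finite because $s<1$ and $s<m<2s$.
\end{proof}

Fix $\chi\in C_c^\infty(B_2)$ with $0\le\chi\le1$ and $\chi=1$ in $B_1$, and let
\[
p(f):=\int_{\R^N}\chi\nabla f\,dx=-\int_{\R^N}f\nabla\chi\,dx .
\]
The next proposition is the core of the proof. It enlarges a ball of order-preserving translations by a fixed proportion, however small the ball and however large $\beta$.

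\begin{proposition}\label{prop_gain}
For every $g\in(0,1/4]$ there exist $M\ge16$, $\eta\in(0,g]$ and $\tau_0\in(0,1/2]$ with the following property. Let $w\in\Sol_\beta(\bar\gamma)$ be normalized, $0<\tau\le\tau_0$, $\rho\ge g\tau$ and $\ol B_\rho(h_0)\subset\ol B_{2\tau}$. Suppose that for all $h\in\ol B_\rho(h_0)$
\[
h\cdot p(u)\ge g\tau,\qquad -h\cdot p(v)\ge g\tau,\qquad w\preceq w(\cdot+h)\ \text{ in }B_M .
\]
Then $w\preceq w(\cdot+h)$ in $B_1$ for all $h\in\ol B_{\rho+\eta\tau}(h_0)$.
\end{proposition}
\begin{proof}
Fix $a\in C_c^\infty(B_3)$ with $a\ge2|\nabla\chi|$. For $t\in[0,\eta\tau]$ consider the inequalities
\begin{equation}\label{eq_Pt}
u(x+h)\ge(1+ta(x))\,u(x),\qquad v(x)\ge(1+ta(x))\,v(x+h),\qquad h=h_0+(\rho+t\chi(x))e .
\end{equation}
The set of $t$ for which they hold for all $x\in B_M$ and $|e|\le1$ is closed and contains $0$. For $x\notin B_3$ they do not depend on $t$. So it is enough to show that, for $t$ in this set, both are strict for $x\in\ol B_3$ and $|e|\le1$. The set is then also open, and $t=\eta\tau$ gives the result. Suppose that one of them is an equality at $(x_0,e_0)$, with $x_0\in\ol B_3$.

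\emph{Step 1: a map which is conformal at $x_0$.} If $e_0=0$, let $e(x)\equiv0$, $\la=1$ and $\mathcal O=\mathrm{Id}$. Otherwise set
\[
\hat e:=e_0/|e_0|,\qquad q:=\hat e+t|e_0|\nabla\chi(x_0),\qquad\la:=|q|,
\]
and take a rotation $\mathcal O$ with $\mathcal Oq=\la\hat e$ and $|\mathcal O-\mathrm{Id}|\le Ct|e_0|$. The matrix $J:=\la\mathcal O-\mathrm{Id}-t\,e_0\otimes\nabla\chi(x_0)$ satisfies $J^T\hat e=0$ and $|J|\le Ct|e_0|$. Define
\[
\ell(x):=e_0+\frac{\chi(x-x_0)\,J(x-x_0)}{\rho+t\chi(x_0)},\qquad e(x):=|e_0|\frac{\ell(x)}{|\ell(x)|}.
\]
The range of $J$ is orthogonal to $e_0$. Hence $|\ell|\ge|e_0|$ and $De(x_0)=J/(\rho+t\chi(x_0))$. Since $t\le\rho$, we also have $\norm{e-e_0}_{C^2}\le Ct/\rho$.

In both cases let $\Phi(x):=x+h_0+(\rho+t\chi(x))e(x)$ and $h_1:=h_0+\rho e_0\in\ol B_\rho(h_0)$. Then $D\Phi(x_0)=\la\mathcal O$ and $\Phi(x)=x+h_1+\xi(x)$, with $\xi\in C_c^\infty(B_5;\R^N)$ and $\norm\xi_{C^2}\le Ct$. Moreover $|\la-1|\le ta(x_0)/2$, so for small $\eta$
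\begin{equation}\label{eq_lambda}
\max\{\la^s,\la^{-s}\}\le1+ta(x_0).
\end{equation}
According to which inequality is an equality, we set
\[
f:=u\circ\Phi-(1+ta)u\qquad\text{or}\qquad f:=v-(1+ta)\,v\circ\Phi .
\]
Since $|e(x)|\le1$, we have $f\ge0$ in $B_M$ and $f(x_0)=0$.

\emph{Step 2: a lower bound for $Lf(x_0)$.} For $F=u$ and $F=v\circ\Phi$, the quantity
\[
L(aF)(x_0)-a(x_0)LF(x_0)=F(x_0)La(x_0)-c_{N,s}\int_{\R^N}\frac{(a(x_0)-a(x))(F(x_0)-F(x))}{|x-x_0|^{N+2s}}\,dx
\]
is bounded by $C$, thanks to \eqref{eq_normalized}. Let $x_1=\Phi(x_0)$. By Lemma \ref{lem_conformal}, \eqref{eq_beta} and $f(x_0)=0$, in the two cases we find respectively
\begin{align*}
Lf(x_0)&\ge\beta u(x_1)\big(v(x_0)^2-\la^{2s}v(x_1)^2\big)-Ct,\\
Lf(x_0)&\ge\beta v(x_0)\big(\la^{2s}u(x_1)^2-u(x_0)^2\big)-Ct .
\end{align*}
Both brackets are non-negative by \eqref{eq_Pt} and \eqref{eq_lambda}. Hence $Lf(x_0)\ge-C\eta\tau$.

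\emph{Step 3: an upper bound for $Lf(x_0)$.} We treat the first case; the second is the same with $-v$ in place of $u$. Let $k(x)=|x-x_0|^{-N-2s}$ and $\zeta(x)=1-\chi(2x/M)$. On the support of $\zeta$ we have $f=u(\cdot+h_1)-u$, so
\[
\Big|\int\zeta kf\Big|=\Big|\int u(x)\big[(\zeta k)(x-h_1)-(\zeta k)(x)\big]dx\Big|\le C\tau\int_{|x|>M/4}\frac{u}{|x|^{N+2s+1}}\le\frac{C\tau}M .
\]
Since $f\ge0$ in $B_M$, we have $\int(1-\zeta)kf\ge c\int\chi f$. A change of variables gives
\[
\int\chi f=\int u(x)\big[\chi(x-h_1)-\chi(x)\big]dx+O(t)=h_1\cdot p(u)+O(\tau^2+t).
\]
Therefore $-Lf(x_0)=c_{N,s}\int kf\ge cg\tau-C\tau(M^{-1}+\tau_0+\eta)$. As $c$ and $C$ do not depend on $g,M,\tau_0,\eta$, this contradicts Step 2 when $M^{-1}+\tau_0+\eta$ is a small multiple of $g$.
\end{proof}

Let $\nu(x,r)$ be the unit vector in the direction of $p(u(x+r\,\cdot))$, or $e_N$ if this vector vanishes.

\begin{proposition}\label{prop_transl}
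For every $\theta\in[1/2,1)$ there exist $\sigma_\theta\in(0,\bar\gamma-s]$ and $\beta_\theta,R_\theta>0$ such that the following holds. Let $w\in\Sol_\beta(s+\sigma_\theta)$, $x\in\Sigma(w)$ and $0<\tau\le r$. If $b(x',\tau)\ge\beta_\theta$ for all $x'\in\Sigma(w)\cap B_{R_\theta r}(x)$, then
\begin{equation}\label{eq_Pxr}
w\preceq w(\cdot+h)\ \text{ in }B_r(x)\quad\text{whenever }|h-\tau\nu(x,r)|\le\theta\tau .
\end{equation}
\end{proposition}
\begin{proof}
Call $\mathcal P(x,r)$ the property \eqref{eq_Pxr}. The components of $w^\nu$ satisfy $p(u)=c_0\nu$ and $p(v)=-c_0'\nu$, with $c_0,c_0'\ge c$. Let $g:=\min\{1/4,c(1-\theta)/2\}$, and take $M,\eta,\tau_0$ from Proposition \ref{prop_gain}. We claim that, for small $\sigma_\theta$ and large $\beta_\theta$, if $x\in\Sigma(w)$ and $b(x,r)\ge\beta_\theta$ then:
\begin{itemize}
\item[(a)] $\mathcal P(x,r)$ holds if $\tau_0r\le\tau\le r$;
\item[(b)] $\mathcal P(x,r)$ holds if $\tau\le\tau_0r$ and $\mathcal P(x',r/2)$ holds for all $x'\in\Sigma(w)\cap B_{(M+1)r}(x)$.
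\end{itemize}
The proposition then follows with $R_\theta=2(M+1)$, by induction on the integer part of $\log_2(r/\tau)$.

If the claim fails, rescaling gives normalized counterexamples $w_n$ with $x=0$, $r=1$, $\tau=\tau_n$, $\beta_n\to\infty$ and $\limsup d(w_n)\le s$. By Proposition \ref{prop_flat} we may assume that $w_n\to w^\nu$. Then $\nu_n(0,1)\to\nu$, and $\nu_n(x',1/2)\to\nu$ uniformly for $x'\in\Sigma(w_n)\cap B_{M+1}$. Lemma \ref{lem_order} shows at once that (a) holds for large $n$.

For (b), let $\mathcal K_n$ be the closed ball with center $\tau_n\nu$ and radius $(\theta-\eta/2)\tau_n$. We check that, for large $n$,
\[
w_n\preceq w_n(\cdot+h)\ \text{ in }B_M\quad\text{for all }h\in\mathcal K_n .
\]
Where $|x\cdot\nu|\ge1/4$ this follows from Lemma \ref{lem_order}, since $h\cdot\nu\ge(1-\theta)|h|/2$ on $\mathcal K_n$. If $x\in B_M$ and $|x\cdot\nu|<1/4$, then $u_n-v_n$ changes sign between $x-\frac38\nu$ and $x+\frac38\nu$. So $x\in B_{1/2}(x')$ for some $x'\in\Sigma(w_n)\cap B_{M+1}$, and $\mathcal P(x',1/2)$ applies to all $h\in\mathcal K_n$.

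For large $n$ we also have $h\cdot p(u_n)\ge g\tau_n$ and $-h\cdot p(v_n)\ge g\tau_n$ on $\mathcal K_n$. Proposition \ref{prop_gain} gives $w_n\preceq w_n(\cdot+h)$ in $B_1$ for $|h-\tau_n\nu|\le(\theta+\eta/2)\tau_n$. This implies $\mathcal P(0,1)$, a contradiction.
\end{proof}

\section{One-Dimensional Symmetry}\label{sec_sym}
We take $\sigma:=\sigma_{1/2}$ and first show that no growth rate lies in $(s,s+\sigma]$.

\begin{proposition}\label{prop_gap}
If $w\in\Sol_1(s+\sigma)$, then $d(w)=s$.
\end{proposition}
\begin{proof}
By Corollary \ref{cor_blowdown} we may assume that $0\in\Sigma(w)$ and that $w_n:=w_{0,R_n}\to w_\infty$, where $w_\infty$ is homogeneous of degree $d=d(w)$ and both its components are non-trivial. By homogeneity,
\[
\Cn:=\{h\in\R^N: w_\infty\preceq w_\infty(\cdot+h)\text{ in }\R^N\}
\]
is a closed convex cone, and $\Cn\ne\R^N$. We use the following consequence of homogeneity: if $w_\infty\preceq w_\infty(\cdot+\tau h)$ in $B_1$ for all small $\tau>0$, then $h\in\Cn$.

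\emph{Step 1: $\Cn$ has non-empty interior.} Passing to a diagonal subsequence, $\nu_n(0,r)\to\nu^r$ for every integer $r\ge1$. For fixed $\tau\in(0,1]$ we have $b_n(\cdot,\tau)\to\infty$ locally uniformly, because $H_\infty>0$. So Proposition \ref{prop_transl} gives, for large $n$,
\begin{equation}\label{eq_taumono}
w_n\preceq w_n(\cdot+h)\ \text{ in }B_r\quad\text{for }|h-\tau\nu^r|\le\tau/4 .
\end{equation}
Letting $n\to\infty$, we get $\nu^r\in\inte\Cn$.

\emph{Step 2: if $x_n\to x$ and $h_n\to h\in\inte\Cn$, then $w_n(x_n)\preceq w_n(x_n+h_n)$ for large $n$.} By symmetry it is enough to consider $v_n$. The non-negative function $f:=v_\infty-v_\infty(\cdot+h)$ is not identically zero. Otherwise $v_\infty(x')\le v_\infty(-jh)=v_\infty(0)=0$ for every $x'$, since $x'+jh\in\Cn$ for large integers $j$. There are three cases.

If $v_\infty(x)>0$, then $f(x)>0$. Indeed $f(x)=0$ would put both $x$ and $x+h$ in $\{v_\infty>0\}$, so that $Lf(x)=0$ and $f\equiv0$. The claim follows by uniform convergence.

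If $u_\infty(x)>0$, then $u_\infty(x+h)\ge u_\infty(x)$, and $f$ vanishes near $x$. So $0<-Lv_\infty(x+h)<-Lv_\infty(x)$, whence $\hat v(x+h)<\hat v(x)$. The claim follows from Proposition \ref{prop_compact}(iii).

If $x\in Z$, take $r>|x|$ and $\tau$ so small that $h-\tau\nu^r\in\inte\Cn$. Then $u_\infty(x+\tau\nu^r)>0$, for otherwise $Z$ would contain $(x+\Cn)\cap(x+\tau\nu^r-\Cn)$, which has interior points. The previous case and \eqref{eq_taumono} give $v_n(x_n+h_n)\le v_n(x_n+\tau\nu^r)\le v_n(x_n)$.

\emph{Step 3: every $e\in\partial\Cn$ satisfies $e\cdot p(u_\infty)=0$ or $e\cdot p(v_\infty)=0$.} If not, there is a unit vector $e\in\partial\Cn$ with $e\cdot p(u_\infty)>0>e\cdot p(v_\infty)$. Take $h_0\in\inte\Cn$ close to $e$ and let $\rho:=\dist(h_0,\partial\Cn)$. Then $\ol B_\rho(h_0)\subset B_2$, and for some $0<g\le\min\{\rho/2,1/4\}$ we have $h\cdot p(u_\infty)\ge2g$ and $-h\cdot p(v_\infty)\ge2g$ on $\ol B_\rho(h_0)$. Let $M,\eta,\tau_0$ be given by Proposition \ref{prop_gain}, and fix $\tau\le\tau_0$. By Step 2, that proposition applies to $w_n$ and the ball $\tau\ol B_{\rho-\eta/2}(h_0)$ for large $n$. Letting $n\to\infty$ and then $\tau\to0$, we find $\ol B_{\rho+\eta/2}(h_0)\subset\Cn$. This contradicts the definition of $\rho$.

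\emph{Step 4: conclusion.} For $e\in\Cn$, $\partial_eu_\infty$ is a non-negative measure. If $e\cdot p(u_\infty)=0$ it vanishes in $B_1$, and hence everywhere by homogeneity. The same holds for $-\partial_ev_\infty$. Thus $\partial\Cn$ is contained in the union of the two subspaces along which $u_\infty$ and $v_\infty$ are respectively invariant. Since $\partial\Cn$ disconnects $\R^N$, one of them is a hyperplane. The corresponding component depends on one variable, and is monotone, non-negative and homogeneous. So it is a positive multiple of $(x\cdot\nu)_+^d$ for some $\nu$. It is $s$-harmonic where it is positive, and \eqref{eq_powers} gives $d=s$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th_sym}}]
By Propositions \ref{prop_gap} and \ref{prop_growth}, $w\in\Sol_1(s)$. We assume that $0\in\Sigma:=\Sigma(w)$, and constants may now depend on $w$.

\emph{Step 1: global bounds.} By \eqref{eq_lower} and \eqref{eq_doubling}, $H(0,R)$ is comparable to $R^{2s}$ for $R\ge1$. Letting $R\to\infty$ in \eqref{eq_lower}, and in \eqref{eq_normalized} for $w_{0,R}$, we get
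\begin{equation}\label{eq_global}
\sup_\Sigma|w|\le C,\qquad [w]_{C^s(\R^N)}\le C .
\end{equation}
For $R\ge|x|$, \eqref{eq_normalized} for $w_{x,R}$ gives $H(0,R)\le CH(x,R)$. Together with \eqref{eq_doubling} this yields
\begin{equation}\label{eq_nondeg}
H(x,r)\ge cr^{2s},\qquad b(x,r)\ge cr^{4s}\qquad\text{for all }x\in\R^N,\ r>0 .
\end{equation}

\emph{Step 2: large translations.} Let $\nu$ be a limit point of $\nu(0,r)$ as $r\to\infty$, and let $\theta\in[1/2,1)$. By \eqref{eq_nondeg}, if $\tau$ is large enough, depending on $\theta$, then Proposition \ref{prop_transl} applies at $x=0$ for every $r\ge\tau$. Hence $w\preceq w(\cdot+h)$ in $\R^N$ whenever $|h-\tau\nu|\le\theta\tau$. If $|e|=1$, $e\cdot\nu>0$ and $\tau=t/(e\cdot\nu)$, then $|te-\tau\nu|=\tau\sqrt{1-(e\cdot\nu)^2}$. Therefore, for every such $e$,
\begin{equation}\label{eq_slide}
w\preceq w(\cdot+te)\quad\text{in }\R^N
\end{equation}
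for all large $t$. By Proposition \ref{prop_flat}, every limit of $w_{x_n,r_n}$ with $x_n\in\Sigma$ and $r_n\to\infty$ has the form $w^{\nu'}$, and \eqref{eq_slide} forces $\nu'=\nu$. Thus
\begin{equation}\label{eq_uniform}
w_{x,r}\to w^\nu\quad\text{as }r\to\infty,\text{ uniformly in }x\in\Sigma .
\end{equation}

\emph{Step 3: sliding.} Fix $e$ as above. Let $t_*\ge0$ be the least number such that \eqref{eq_slide} holds for all $t\ge t_*$, and suppose that $t_*>0$. There are $t_n\to t_*$ and $x_n$ for which $w(x_n)\preceq w(x_n+t_ne)$ fails. Let $\bar x_n\in\Sigma$ be a nearest point to $x_n$, and let $r_n=|x_n-\bar x_n|$.

Suppose that $r_n\to\infty$ along a subsequence. The unit vectors $(x_n-\bar x_n)/r_n$ are at distance $1$ from $\Sigma(w_{\bar x_n,r_n})$. By \eqref{eq_uniform}, every point of $\nu^\perp$ is a limit of points of these interfaces. So the unit vectors stay away from $\nu^\perp$, and Lemma \ref{lem_order} gives a contradiction.

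Hence $r_n$ is bounded. By \eqref{eq_global} and \eqref{eq_interior}, a subsequence of $w(x_n+\cdot)$ converges in $C^2_{\rm loc}$ and in $\norm\cdot_*$ to a non-negative solution $\tilde w$ of the system. It satisfies $\tilde w\preceq\tilde w(\cdot+t_*e)$, with equality at $0$ for one component. If this component is $\tilde u$, then $f:=\tilde u(\cdot+t_*e)-\tilde u\ge0$ satisfies
\[
f(0)=0,\qquad Lf(0)=\tilde u(0)\big(\tilde v(0)^2-\tilde v(t_*e)^2\big)\ge0,
\]
so $f\equiv0$. If it is $\tilde v$, we find in the same way that $\tilde v(\cdot+t_*e)\equiv\tilde v$. But \eqref{eq_global}, \eqref{eq_nondeg} and \eqref{eq_uniform} imply that $\tilde u(te)$ and $\tilde v(-te)$ tend to $+\infty$ as $t\to+\infty$. So neither component is periodic along $e$, and we conclude that $t_*=0$.

Thus $\partial_eu\ge0\ge\partial_ev$ whenever $e\cdot\nu>0$. By continuity this also holds for $\pm e$ when $e\cdot\nu=0$, so $w$ depends only on $x\cdot\nu$.
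\end{proof}

\section{Uniqueness of the Profile}\label{sec_profile}
\begin{proof}[\textbf{Proof of Theorem \ref{th_uniq}}]
We may assume that $0\in\Sigma(w)$. At $x=0$ we have
\[
\big(\log(r^{-2s}H)\big)'=\frac{2(\Nf-s)}r+\frac{2I}{rH}.
\]
The first term is non-positive and the second is integrable by \eqref{eq_mono}. So $r^{-2s}H(0,r)$ has a finite limit as $r\to\infty$, which is positive by \eqref{eq_nondeg}. Now \eqref{eq_asym} follows from \eqref{eq_uniform}, Proposition \ref{prop_compact}(iii) and \eqref{eq_powers}, since $a_s\sin(\pi s)=\Gamma(1+s)/\Gamma(1-s)$.

From now on $x\in\R$. Let $(u,v)$ and $(u_1,v_1)$ be two profiles with the same $A$. For $t\in\R$ set $(\bar u,\bar v):=(u_1,v_1)(\cdot+t)$, $\phi:=u-\bar u$ and $\psi:=\bar v-v$. Then
\begin{equation}\label{eq_linear}
L\phi+v^2\phi=\bar u(v+\bar v)\psi,\qquad L\psi+\bar u^2\psi=v(u+\bar u)\phi .
\end{equation}
Let $\Phi(x):=1+x_+^{s/2}+x_+^s$ and $\Psi(x):=\Phi(-x)$. We claim that there is $R_0$, independent of $t$, such that
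\begin{equation}\label{eq_super}
L\Phi+v^2\Phi>\bar u(v+\bar v)\Psi,\qquad L\Psi+\bar u^2\Psi>v(u+\bar u)\Phi\qquad\text{for }|x|\ge R_0+2|t| .
\end{equation}
Let $x>0$ be in this range, so that $x+t$ is comparable to $x$. By \eqref{eq_powers} and \eqref{eq_asym}, the first left hand side is at least $cx^{-3s/2}$, and the first right hand side is at most $Cx^{-2s}$. The second left hand side is at least $cx^{2s}-Cx^{-s}$, and the second right hand side is at most $Cx^{-s}$. For $x<0$ the roles of the two inequalities are exchanged. This proves \eqref{eq_super}.

Call $t$ \emph{admissible} if $\phi,\psi\le0$ in $\R$. For this it is enough that $\phi,\psi\le0$ for $|x|\le R_0+2|t|$. Indeed $\phi/\Phi$ and $\psi/\Psi$ tend to $0$ at infinity by \eqref{eq_asym}. If $k:=\sup\max\{\phi/\Phi,\psi/\Psi\}$ were positive, it would be attained at a point where \eqref{eq_super} holds. If, say, $\phi=k\Phi$ there, then at that point $0\ge L(k\Phi-\phi)>\bar u(v+\bar v)(k\Psi-\psi)\ge0$, which is absurd.

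All large $t$ are admissible. To see this, let $|x|\le3t$. The interval $[x,x+t]$ contains an interval $[x',x'+t/4]$ on which $t/4\le|\cdot|\le4t$. By monotonicity and \eqref{eq_asym},
\[
u(x)\le u(x')<u_1(x'+t/4)\le u_1(x+t),
\]
and similarly for $v$.

The set of admissible $t$ is closed, and it is bounded below because $u_1(-\infty)=0$. Take $t$ equal to its minimum. If $\phi,\psi<0$ in $\R$, then by the criterion above slightly smaller values are admissible. So one of the two functions vanishes at a point, and \eqref{eq_linear} at that point shows that it vanishes identically. Then \eqref{eq_linear} shows that the other one does too.

Finally, $(v_0(-\,\cdot),u_0(-\,\cdot))$ is a profile with the same $A$ as $(u_0,v_0)$, and the scaling $w\mapsto\la^sw(\la\,\cdot)$ multiplies $A$ by $\la^{2s}$. The last assertions of the theorem follow.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor_half}}]
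Take $\bar\gamma\ge\gamma$, and let $w_n=w_{0,R_n}\to w_\infty$ be as in Corollary \ref{cor_blowdown}. We must show that $d:=d(w)\le s$. If $w$ depends on one variable, then $u_\infty$ is a positive multiple of some $(x\cdot\nu)_+^d$, and \eqref{eq_powers} gives $d=s$.

Suppose now that $u\ge v$ in $\{x_N>0\}$, so that $v_\infty=0$ there. Assume that $u_\infty(\bar x)=0$ for some $\bar x$ with $\bar x_N>0$. Choose $n_j$ so large that $(w_{n_j})_{\bar x,1/j}$ has parameter at least $j$, and differs by at most $1/j$ in $B_j$ from $w_\infty(\bar x+\cdot/j)/\sqrt{H_\infty(\bar x,1/j)}$. Any limit of this sequence vanishes at $0$ and has zero second component. This contradicts Proposition \ref{prop_compact}(iv).

So $u_\infty$ is positive and $s$-harmonic in $\{x_N>0\}$. For small $\delta>0$ we then have $u_\infty\ge\delta(1-|x-e_N|^2)_+^s$. Indeed, at a negative minimum of the difference, its fractional Laplacian would equal $-C\delta$ and would also be at most $-c\int_{B_1(3e_N)}u_\infty$. Hence $u_\infty(te_N)\ge\delta t^s$ for $t\in(0,1)$, and $d\le s$.
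\end{proof}

\appendix
\section{A proof of Proposition \ref{prop_product}}\label{sec_app}
The next lemma is an instance of the time reversal argument of fluctuation theory, which goes back to Sparre Andersen; see \cite[Chapter XII]{F}.

\begin{lemma}\label{lem_walk}
Let $S_n$ be a random walk in $\R^N$ with $S_0=0$ and independent, identically distributed steps. Let $E_1,E_2$ be disjoint Borel sets, and set $\pi_{i,0}:=1$ and $\pi_{i,n}:=\mathbb P(S_1,\dots,S_n\in E_i)$. Then $\sum_{j=0}^n\pi_{1,j}\,\pi_{2,n-j}\le1$ for every $n$.
\end{lemma}
\begin{proof}
For $0\le j\le n$, consider the event that $S_j-S_l\in E_1$ for all $0\le l<j$ and $S_l-S_j\in E_2$ for all $j<l\le n$. By independence, and by reversing the order of the first $j$ steps, its probability is $\pi_{1,j}\pi_{2,n-j}$. These events are disjoint, since for $j<j'$ they require $S_{j'}-S_j\in E_2$ and $S_{j'}-S_j\in E_1$ respectively.
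\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop_product}}]
Let $K_1=\norm u_*$ and $K_2=\norm v_*$. By translation and symmetry it is enough to show that $\beta u(0)^3v(0)\le CK_1K_2$. Fix a smooth $\psi\ge0$ with $\psi(0)=0$ and $\psi=(1+|x|)^m$ outside $B_1$. Then $L\psi$ is bounded. Set
\begin{gather*}
\ell:=u(0)/2,\qquad k:=\beta\ell^2,\qquad E_1:=\{u>\ell\},\qquad E_2:=\R^N\setminus E_1,\\
f_1:=(u-\ell-K_1\psi)_+,\qquad f_2:=(v-K_2\psi)_+ .
\end{gather*}
Each $f_i$ is Lipschitz, supported in $\ol B_1$ and bounded by $CK_i$.

We use Kato's inequality $LF_+\le\mathbf 1_{\{F>0\}}LF$ in the sense of distributions, which follows from $Lj(F)\le j'(F)LF$ for smooth convex $j$. Since $Lu\le0$, $f_1=0$ on $E_2$ and $Lv\le-k\mathbf 1_{E_1}v$, it gives
\[
(L+1+k)f_i\le CK_i\mathbf 1_{B_1}+k\,\mathbf 1_{E_i}f_i,\qquad i=1,2 .
\]
The operator $(1+k)(L+1+k)^{-1}$ is the convolution with an even probability density $G$, namely an average in time of the fractional heat kernel. With $\vartheta:=k/(1+k)$, the weak maximum principle in $H^s(\R^N)$ yields
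\[
f_i\le(1-\vartheta)CK_i+\vartheta\,G*(\mathbf 1_{E_i}f_i).
\]
This holds everywhere, because both sides are continuous. Iterating, $f_i(0)\le CK_i(1-\vartheta)\sum_{n\ge0}\vartheta^n\pi_{i,n}$, where the steps of the walk have density $G$. By Lemma \ref{lem_walk},
\[
\tfrac12u(0)v(0)=f_1(0)f_2(0)\le CK_1K_2(1-\vartheta)^2\sum_{n\ge0}\vartheta^n=\frac{CK_1K_2}{1+k}\le\frac{4CK_1K_2}{\beta u(0)^2}. \qedhere
\]
\end{proof}

\begin{thebibliography}{99}
\bibitem{BCN} H. Berestycki, L. Caffarelli, L. Nirenberg, Uniform estimates for regularization of free boundary problems, in \emph{Analysis and Partial Differential Equations}, Dekker, 1990.
\bibitem{BHM} H. Berestycki, F. Hamel, R. Monneau, One-dimensional symmetry of bounded entire solutions of some elliptic equations, \emph{Duke Math. J.} 103 (2000).
\bibitem{BLWZ} H. Berestycki, T.-C. Lin, J. Wei, C. Zhao, On phase-separation models: asymptotics and qualitative properties, \emph{Arch. Ration. Mech. Anal.} 208 (2013).
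\bibitem{BN} H. Berestycki, L. Nirenberg, On the method of moving planes and the sliding method, \emph{Bol. Soc. Brasil. Mat.} 22 (1991).
\bibitem{BTWW} H. Berestycki, S. Terracini, K. Wang, J. Wei, On entire solutions of an elliptic system modeling phase separations, \emph{Adv. Math.} 243 (2013).
\bibitem{CaSi} X. Cabr\'e, Y. Sire, Nonlinear equations for fractional Laplacians, I, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 31 (2014).
\bibitem{C} L. Caffarelli, A Harnack inequality approach to the regularity of free boundaries. Part I, \emph{Rev. Mat. Iberoamericana} 3 (1987); Part II, \emph{Comm. Pure Appl. Math.} 42 (1989).
\bibitem{CS} L. Caffarelli, L. Silvestre, An extension problem related to the fractional Laplacian, \emph{Comm. Partial Differential Equations} 32 (2007).
\bibitem{DT} D. De Silva, S. Terracini, Segregated configurations involving the square root of the Laplacian and their free boundaries, \emph{Calc. Var. Partial Differential Equations} 58 (2019).
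\bibitem{DP} S. Dipierro, A. Pinamonti, A geometric inequality and a symmetry result for elliptic systems involving the fractional Laplacian, \emph{J. Differential Equations} 255 (2013).
\bibitem{FKS} E. Fabes, C. Kenig, R. Serapioni, The local regularity of solutions of degenerate elliptic equations, \emph{Comm. Partial Differential Equations} 7 (1982).
\bibitem{FF} M. M. Fall, V. Felli, Unique continuation property and local asymptotics of solutions to fractional elliptic equations, \emph{Comm. Partial Differential Equations} 39 (2014).
\bibitem{FS} A. Farina, N. Soave, Monotonicity and 1-dimensional symmetry for solutions of an elliptic system arising in Bose--Einstein condensation, \emph{Arch. Ration. Mech. Anal.} 213 (2014).
\bibitem{F} W. Feller, \emph{An Introduction to Probability Theory and Its Applications}, Vol. II, 2nd ed., Wiley, 1971.
\bibitem{FR} X. Fern\'andez-Real, X. Ros-Oton, \emph{Integro-Differential Elliptic Equations}, Birkh\"auser, 2024.
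\bibitem{G} R. K. Getoor, First passage times for symmetric stable processes in space, \emph{Trans. Amer. Math. Soc.} 101 (1961).
\bibitem{RS} X. Ros-Oton, J. Serra, The Dirichlet problem for the fractional Laplacian: regularity up to the boundary, \emph{J. Math. Pures Appl.} 101 (2014).
\bibitem{S} G. Siclari, On the fractional powers of a Schr\"odinger operator with a Hardy-type potential, arXiv preprint, February 2023.
\bibitem{Sil} L. Silvestre, Regularity of the obstacle problem for a fractional power of the Laplace operator, \emph{Comm. Pure Appl. Math.} 60 (2007).
\bibitem{TVZ1} S. Terracini, G. Verzini, A. Zilio, Uniform H\"older bounds for strongly competing systems involving the square root of the Laplacian, \emph{J. Eur. Math. Soc.} 18 (2016).
\bibitem{TVZ2} S. Terracini, G. Verzini, A. Zilio, Uniform H\"older regularity with small exponent in competition-fractional diffusion systems, \emph{Discrete Contin. Dyn. Syst.} 34 (2014).
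\bibitem{TV} S. Terracini, S. Vita, On the asymptotic growth of positive solutions to a nonlocal elliptic blow-up system involving strong competition, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 35 (2018).
\bibitem{TZ} G. Tortone, A. Zilio, Regularity results for segregated configurations involving fractional Laplacian, \emph{Nonlinear Anal.} 193 (2020).
\bibitem{W1} K. Wang, On the De Giorgi type conjecture for an elliptic system modeling phase separation, \emph{Comm. Partial Differential Equations} 39 (2014).
\bibitem{W2} K. Wang, Harmonic approximation and improvement of flatness in a singular perturbation problem, \emph{Manuscripta Math.} 146 (2015).
\bibitem{WW} K. Wang, J. Wei, On the uniqueness of solutions of a nonlocal elliptic system, \emph{Math. Ann.} 365 (2016).
\end{thebibliography}
\end{document}
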